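\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[Hereditary classes with few structures]{Hereditary classes with few structures, and their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the eventual spectra of classes of relational structures that are closed under substructure, assuming neither axiomatizability nor closure under unions. Unless such a class has at least $2^\lambda$ members of every infinite size $\lambda$, each member consists of a well-founded tree of parts of bounded size and boundedly many well-ordered indiscernible sequences. If the class is stable, the number of members of size $\lambda=\aleph_\alpha$ is then eventually constant or eventually $\min(2^\lambda,\beth_d(|\alpha|^{<\sigma}))$. If it is unstable and the singular cardinals hypothesis holds, the number is the latter function plus $\lambda^+$. All of these functions occur.
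\end{abstract}

\maketitle

\section{Introduction}

A good test of a structure theorem is whether it allows one to count models exactly. For a countable first-order theory, Shelah's main gap \cite{Sh} says that either there are $2^\lambda$ models in every uncountable $\lambda$, or each model is determined by a well-founded tree of small submodels. Hart, Hrushovski and Laskowski \cite{HHL} went on to list all the possible spectra. The cleanest decompositions are those in which a model is just the union of its parts. Baldwin and Shelah \cite{BS} found these for monadically stable theories. Braunfeld and Laskowski \cite{BL} showed that those of depth one characterize mutual algebraicity, as does a uniform bound on the number of non-algebraic types over models.

We obtain both the decomposition and the list of spectra with no theory present. Let $K$ be any class of structures in a relational language that is closed under isomorphism and substructure, and let $I(K,\lambda)$ count its members of size $\lambda$ up to isomorphism. The language may have any size and unbounded arity. Theorem~\ref{thm:spectra} says that unless $I(K,\lambda)\ge2^\lambda$ for every infinite $\lambda$, the value of $I(K,\lambda)$ for large $\lambda=\aleph_\alpha$ is one of
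\[
\text{a constant},\qquad \min\bigl(2^\lambda,\beth_d(|\alpha|^{<\sigma})\bigr),\qquad \min\bigl(2^\lambda,\lambda^++\beth_d(|\alpha|^{<\sigma})\bigr),
\]
for a fixed ordinal $d$ and cardinal $\sigma$. There is one qualification. In the third case, at cardinals affected by a failure of the singular cardinals hypothesis (SCH), we only place the first summand between $\lambda^+$ and a fixed power $(\lambda^+)^\chi$. Such powers do occur. Everything else is exact in ZFC.

The third case has no first-order counterpart. It consists of the unstable classes with few members, the basic example being the well-orders. Theorem~\ref{thm:structure} shows that well-orders are the only source of such instability.

The number of infinite substructures of a single structure was studied by Kierstead and Nyikos \cite{KN} when it is finite, and by Macpherson and Schmerl \cite{MS} and Laskowski and Mayer \cite{LM} for countable structures. The closest earlier work is that of Macpherson, Mekler and Shelah \cite{MMS}, who prove monotonicity for sufficiently large structures and describe structures with few substructures. Classes that are also closed under unions of chains are the universal classes of \cite{ShU}. Corollary~\ref{cor:univ} lists their eventual spectra in relational languages. We do not treat function symbols.

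Several ingredients are adapted from earlier work. The non-splitting and symmetry arguments of Lemma~\ref{lem:product} are Shelah's \cite{Sh,ShU}, and decomposing into components over a base comes from \cite{BS}. Recovering a tree up to a small perturbation is the method of \cite[Chapter X]{Sh} and \cite{HM}. Our blocks are a variant of Fra\"iss\'e's chainable structures \cite{Fr}.

\section{Preliminaries}

The language $L$ is relational and all types are quantifier-free. We write $a\equiv_Db$ if the tuples $a,b$ have the same type over $D$, and we identify subsets with substructures. A sequence of tuples is \emph{symmetric over $D$} if permuting its terms preserves types over $D$.

\begin{definition}
A class $K$ is \emph{hereditary} if it is closed under isomorphism and substructure. For infinite $\lambda$, a structure is \emph{$\lambda$-thin} if it has fewer than $2^\lambda$ substructures of size $\lambda$ up to isomorphism.

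A structure has the \emph{order property of length $\theta$} if it contains tuples $(c_i:i<\theta)$ of one finite length with $c_ic_j\not\equiv c_jc_i$ for all $i\ne j$. The class $K$ is \emph{stable} if, for some $\theta$, no member has the order property of length $\theta$.
\end{definition}

Let $M^{(n)}$ be the reduct of $M$ to the atomic formulas in at most $n$ variables. In it, types are determined by subtuples of length at most $n$, and we say it has \emph{arity $n$}. If $M$ is $\lambda$-thin then so is $M^{(n)}$.

The next notion replaces saturation.

\begin{definition}
Given an infinite cardinal $\mu$, call a set \emph{small} if it has size at most $\mu$. A set $N\subseteq M$ is \emph{$\mu$-rich} if for every small $D\subseteq N$ and every small tuple $a$ from $M$, there is $a'$ in $N$ with $a'\equiv_Da$. We call $a'$ a \emph{copy of $a$ over $D$}. If $a$ is disjoint from $N$, then $a'$ is disjoint from $D$.
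\end{definition}

\begin{fact}\label{facts}
Let $\kappa,\mu\ge|L|$ be infinite.
\begin{enumerate}
\item Every subset of $M$ of size at most $2^\mu$ lies in a $\mu$-rich set of size at most $2^\mu$.
\item If $|D|\le\kappa$, then every sequence of $\beth_\omega(\kappa)$ tuples of one length $\le\kappa$ has a subsequence of length $\kappa^+$ that is indiscernible over $D$ in $M^{(n)}$.
\item Suppose $\nu>\lambda\ge\aleph_0$, and $\nu$ structures of size at most $\lambda$ are pairwise non-isomorphic over a common finite set $c$. Then they have $\nu$ isomorphism types over any subset of $c$.
\item If $m>2^\kappa$, then $\{m^\nu:\nu\le\kappa\}$ is finite.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), take the union of a chain of length $\mu^+$. Part (2) is the Erd\H{o}s--Rado theorem. Part (3) holds since each structure has at most $\lambda$ finite tuples. For (4), given infinite $\nu\le\kappa$, let $m_\nu$ be least with $m_\nu^\nu\ge m$. This is non-increasing in $\nu$, so it takes finitely many values. Moreover $m^\nu=m_\nu^\nu$ is either $m_\nu$ or $m_\nu^{\mathrm{cf}(m_\nu)}$ by \cite[Theorem 5.20]{Je}.
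\end{proof}

We will meet the following situation three times.

\begin{definition}\label{def:irr}
Suppose there is an associative product on the types of finite tuples over some base, compatible with passing to subtuples. A nonempty finite set \emph{splits} if it has a partition into nonempty $y,z$ such that the type of $yz$ is the product of the types of $y$ and $z$. Otherwise it is \emph{irreducible}. The \emph{factors} of a finite set are its maximal irreducible subsets. Two elements of a set $X$ are in the same \emph{component} of $X$ if they lie in an irreducible subset of $X$. We call $X$ \emph{connected} if it has one component.
\end{definition}

A subset that meets both sides of a splitting splits. So overlapping irreducible sets have irreducible union, and the type of a finite set is the product, in some order, of the types of its factors. Isomorphisms over the base preserve components. If the product is commutative, the type of a finite subset of $X$ is the product of the types of its traces on the components. In that case $X$ is determined over the base by the isomorphism types of its components and their multiplicities.

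\section{Order in thin structures}

We show that a $\lambda$-thin structure is stable apart from boundedly many well-orders. We begin with a single indiscernible sequence.

For the next two lemmas, $M$ has arity $n$ and $r$ is finite. We fix an infinite sequence of pairwise disjoint finite tuples, called \emph{rows}, that is indiscernible over $r$. We assume it has $n$ first rows and $n$ last rows, and call the others \emph{middle} rows. Let $\ell$ be $r$ together with the first $n$ rows, and let $c$ be $\ell$ together with the last $n$ rows.

For finite tuples $a,b$ from the middle rows, write $a\approx b$ for $a\equiv_cb$, and $a\sim b$ for $a\equiv_\ell b$. A \emph{shift} of $a$ is obtained by an order-preserving change of the rows it uses. We form $a\cdot b$ by shifting so that the rows of $a$ precede those of $b$, and we regard $a\cdot b$ and $b\cdot a$ as indexed by the same set. Any $n$ elements to the left or right of a tuple can be shifted into the first or last $n$ rows. Hence
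\begin{equation}\label{eq:cong}
a\approx a'\ \Rightarrow\ a\cdot b\approx a'\cdot b\text{ and }b\cdot a\approx b\cdot a',\qquad\quad a\sim a'\ \Rightarrow\ b\cdot a\sim b\cdot a'.
\end{equation}
Thus we have a product on types over $c$, and Definition~\ref{def:irr} applies.

A \emph{letter} is a tuple of distinct elements from one middle row. Letters $x,y$ \emph{commute} if $x\cdot y\approx y\cdot x$. This passes to subtuples and to products. A letter is \emph{central} if it commutes with every letter. If all letters are central, the sequence is symmetric over $r$.

\begin{lemma}\label{lem:words}\leavevmode
\begin{enumerate}
\item Let $u$ be an irreducible letter that does not commute with itself, and let $u_j$ be its shift to row $j$. For sets $J$ of middle rows, the isomorphism type of $c\cup\bigcup_{j\in J}u_j$ over $c$ determines the order type of $J$.
\item Suppose $M$ is $\lambda$-thin and the middle rows contain an increasing $\lambda$-sequence. If irreducible letters $u,v$ do not commute, then $u\approx v$ for some enumeration of $v$.
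\end{enumerate}
\end{lemma}

\begin{proof}
Consider structures consisting of $c$ and irreducible letters in distinct middle rows. The letters are then the maximal irreducible subsets. If two of them, $a$ and $b$, do not commute, then $a$ precedes $b$ exactly when $ab\approx a\cdot b$. So an isomorphism over $c$ takes letters to letters and preserves the order of non-commuting pairs. This proves (1).

If (2) fails, such an isomorphism cannot take a shift of $u$ onto a shift of $v$. So the $2^\lambda$ words $\prod_{i<\lambda}u\cdot v^{e_i}$, with $e_i\in\{1,2\}$, are pairwise non-isomorphic over $c$. By Fact~\ref{facts}(3), $M$ is not $\lambda$-thin.
\end{proof}

Call an irreducible letter \emph{ordered} if it is not central.

\begin{lemma}\label{lem:ordered}
Assume the hypotheses on $M$ and the rows in Lemma~\ref{lem:words}(2).
\begin{enumerate}
\item An ordered letter does not commute with itself. The ordered factors of any letter are exactly its minimal non-central subtuples.
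\item If $u$ is ordered, then some power $u^k$ is not symmetric over $\ell$.
\item If $u\sim v\sim w$ are ordered, then two of them are $\approx$-equivalent up to enumeration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An ordered $u$ fails to commute with some irreducible letter, and so with itself by Lemma~\ref{lem:words}(2). An irreducible letter containing $u$ does not commute with $u$, so it has the same length. Thus the ordered subtuples of a letter are factors of it. Finally, a letter is central exactly when all its factors are.

(2) Let $w$ be the product of $n$ full rows. Exchanging the first two terms of $u\cdot u\cdot w$ changes its type over $\ell$. By Lemma~\ref{lem:words}(2), $w\approx w'\cdot u^j$ for some $j$ and some $w'$ commuting with $u$. So the same exchange changes the type of $w'\cdot u^{j+2}$ over $\ell$. This is witnessed by at most $n$ elements of $\ell\cup w'$, which we shift into $\ell$.

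(3) Otherwise the three letters commute pairwise. By \eqref{eq:cong} we may replace the last term of $u^k$ by $v$ or by $w$, and then move it in front of the remaining copies of $u$. Repeating this gives $u^k\sim z_k\cdots z_1$ for any $z_1,\dots,z_k\in\{v,w\}$, where the $j$th term of $u^k$ corresponds to $z_j$. Compare the choices $(z_j,z_{j+1})=(v,w)$ and $(w,v)$. Since $v$ and $w$ commute, the type of $u^k$ over $\ell$ is unchanged by exchanging its terms $j$ and $j+1$. This contradicts (2).
\end{proof}

We also need a version for symmetric sequences with infinite rows.

\begin{lemma}\label{lem:symrows}
Let $M$ have arity $n$. Let $(W_i:i<\lambda)$ be pairwise disjoint, possibly infinite rows, forming a symmetric sequence over a finite set $r$. Suppose there is a finite set of coordinates, with trace $W_i^\circ$ on $W_i$, such that any $n$ elements of $W_i$ have the same type over $r$ and the other rows as some elements of $W_i^\circ$. Put $c=r\cup\bigcup_{i<n}W_i^\circ$. For tuples from the remaining rows, placing them in disjoint sets of rows defines a commutative product on types over $c$. Moreover:
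\begin{enumerate}
\item the components of any set are generated by its irreducible subsets of size at most $n$;
\item if one row has $\lambda$ connected subsets of size at most $\lambda$ that are pairwise non-isomorphic over $c$, then $M$ is not $\lambda$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $n$ parameters from rows not used by a tuple can be moved into the sets $W_i^\circ$, one row at a time, and then into $c$ by permuting rows. So the product is well defined.

For (1), suppose no irreducible set of size at most $n$ meets both sides of some partition. Then every set of size at most $n$ that meets both sides splits along the partition. As $M$ has arity $n$, so does every finite set that meets both sides.

For (2), take any nonempty subfamily of the given sets and place $\lambda$ copies of each member in separate rows. The components recover the subfamily, so Fact~\ref{facts}(3) applies.
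\end{proof}

\begin{definition}
A \emph{block} of $M$ is a linearly ordered sequence of pairwise disjoint finite tuples that is indiscernible over the complement of its union. Given pairwise disjoint infinite well-ordered blocks, their \emph{core} is the substructure obtained from $M$ by deleting all but the first $\omega$ terms of each block.
\end{definition}

A finite subset of $M$ can be moved into the core one block at a time without changing its type. So $M$ is determined by the lengths of the blocks together with the core, in which the surviving terms are labelled.

\begin{proposition}\label{prop:core}
Let $M$ be $\lambda$-thin, and let $\theta=\beth_{\omega\cdot3}(|L|+\lambda)$. Then $M$ has a family of fewer than $\theta$ pairwise disjoint infinite well-ordered blocks whose core does not have the order property of length $\theta$.
\end{proposition}

\begin{proof}
Let $\mu=\beth_\omega(|L|+\lambda)$, and let $N$ be $\mu$-rich with $|N|\le2^\mu$. For finite $a\subseteq M\setminus N$, a \emph{copy sequence of $a$ over $D$} is a sequence $a^1,\dots,a^k$ in which $a^j$ is a copy of $a$ over $Da^1\dots a^{j-1}$. Call $a$ \emph{tame} if, for every $k$ and every finite $r\subseteq N$, there is a small set $D(a,k,r)\supseteq r$ such that all copy sequences of $a$ of length $k$ over it are symmetric over $r$. A \emph{cell} is a minimal set that is not tame. Let $M_0$ be the set of elements of $M\setminus N$ that lie in no cell.

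\smallskip\noindent\emph{Step 1: the cells form boundedly many blocks.}
Fix finite sets $Z\subseteq M\setminus N$ and $r\subseteq N$, and fix $n$. Enlarge $r$ and $n$ so that each non-tame $a\subseteq Z$ fails the definition at $r$ and some $k$ with $k|a|+|r|\le n$.

We build $\mu$ rows in $N$. Let $D_i$ be a small set containing $r$ and the earlier rows. We also put into $D_i$ all sets $D(a,k,r')$ with $a\subseteq Z$ tame and $r'$ a finite subset of $r$ and the earlier rows. Row $i$ begins with a copy of $Z$ over $D_i$. It continues, for each non-tame $a\subseteq Z$, with a copy sequence of $a$ that is not symmetric over $r$, taken over $D_i$ and the part of the row already chosen. Pass to a subsequence of order type $\lambda+n$ that is indiscernible over $r$ in $M^{(n)}$.

Let $a\subseteq Z$, and let $x$ be the corresponding letter. If $x$ is ordered, then $a$ is not tame, by Lemma~\ref{lem:ordered}(2) and the choice of $D_i$.

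Suppose instead that $x$ is central, and that $a$ is not tame. Let $a^1,\dots,a^k$ be its copy sequence in a middle row. Both $a^j$ and any later shift of $x$ realize the type of $a$ over $\ell a^1\dots a^{j-1}$. So
\[
(a^1\dots a^j)\sim(a^1\dots a^{j-1})\cdot x\approx x\cdot(a^1\dots a^{j-1}).
\]
By \eqref{eq:cong} and induction, $(a^1\dots a^k)\sim x^k$. But $x^k$ is symmetric, a contradiction. Thus $a$ is tame whenever $x$ is central.

By Lemma~\ref{lem:ordered}(1), the cells inside $Z$ therefore correspond exactly to the ordered factors of the copy of $Z$. In particular distinct cells are disjoint. From now on let $Z$ be a union of cells and a subset of $M_0$. We draw two conclusions.

First, let $a,a'\subseteq Z\cap M_0$ with $a\equiv_Na'$. Let $x,x'$ be their letters, and let $h$ be the letter of the union of the cells in $Z$. Then $x\sim x'$, and both lie in the union of the central factors. So $hx\approx h\cdot x\sim h\cdot x'\approx hx'$. As $Z,r,n$ were arbitrary,
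\begin{equation}\label{eq:cells}
\text{tuples from $M_0$ with the same type over $N$ have the same type over $M\setminus M_0$.}
\end{equation}

Second, call two cells of $Z$ equivalent if their letters are $\approx$-equivalent up to enumeration. Enumerate the cells of each class accordingly, and order them as they occur in the factorization. They commute with all other factors, so each class is indiscernible in $M^{(n)}$ over $r$ and the rest of $Z$. By Lemma~\ref{lem:ordered}(3), no three pairwise inequivalent cells have enumerations with the same type over $N$.

Now take the limit of these equivalence relations, enumerations and orders along an ultrafilter on the directed set of triples $(Z,r,n)$ that contains all final segments. This partitions the cells into blocks, with at most two blocks for each type over $N$. So there are at most $\beth_2(\mu)$ blocks.

\smallskip\noindent\emph{Step 2: the blocks can be made well-ordered.}
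A block that is symmetric over its complement can be reordered at will. Consider an infinite block that is not symmetric, indexed by $I$. The failure of symmetry is visible over a finite set in some $M^{(n)}$.

We claim that $I$ does not embed $\omega^*\cdot\lambda^+$, the increasing sum of $\lambda^+$ copies of $\omega^*$. That order contains all the sums $\sum_{i<\lambda}J_i$ with $J_i\in\{\omega^*,\mathbb Z\}$, with room to spare at both ends. These sums are pairwise non-isomorphic, since the $J_i$ are the classes of points at finite distance. By Lemmas~\ref{lem:words}(1) and~\ref{lem:ordered}(1), $M$ would not be $\lambda$-thin. Reversing the block shows that $I$ does not embed the reverse of $\omega^*\cdot\lambda^+$ either.

Let $I_0$ be a $\lambda^+$-rich subset of the linear order $I$, of size at most $2^{\lambda^+}$. Suppose the points of $I\setminus I_0$ in one cut of $I_0$ contain a copy of $\mathbb Z$. Choose $\lambda^+$ copies of it in $I_0$, each over the earlier ones. Each copy has an $\omega^*$-sequence below the cut or an $\omega$-sequence above it, and all later copies lie between its two sides. This contradicts the claim.

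An order with no copy of $\mathbb Z$ is a well-order followed by a reverse well-order. So $I$ is a union of at most $\beth_2(\lambda^+)$ intervals, each well-ordered or reverse well-ordered. An interval of a block is a block, and so is its reverse. We keep the infinite ones. The core is then $N^+\cup M_0$, where $N^+$ consists of $N$ and at most $\beth_2(\mu)$ cells.

\smallskip\noindent\emph{Step 3: the core has no long order property.}
Suppose it has the order property of length $\theta$. By Erd\H{o}s--Rado, we may keep $\beth_\omega(\mu)$ of the tuples so that all increasing pairs have the same type over $N^+$. Their non-constant coordinates give pairwise disjoint tuples $u_\xi\subseteq M_0$. Let $h$ list the constant coordinates that lie in $M_0$. By \eqref{eq:cells}, $hu_\xi u_\zeta\not\equiv_rhu_\zeta u_\xi$ in $M^{(n)}$ for some $n$ and some finite $r\subseteq N$. We now work in $M^{(n)}$. Thin out again so that $(u_\xi:\xi<\lambda^++n)$ is indiscernible over $Nh$.

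Let $W=h\cup\bigcup_\xi u_\xi$. All its finite subsets are tame. Take copies $W_i$ of $W$ over sets $D_i$ as in Step~1, and pass to a subsequence of length $\lambda^+$ that is indiscernible over $r$. As in Step~1, no finite set of coordinates carries an ordered letter, so $(W_i)$ is symmetric over $r$. Within a row, the $u_\xi$ are indiscernible over $h$, $r$ and the earlier rows. By symmetry they are indiscernible over $h$, $r$ and all other rows. So Lemma~\ref{lem:symrows} applies, with $W^\circ$ consisting of $h$ and $n$ of the $u_\xi$. Let $c$ be its base, and work in one row outside $c$.

Let $h^+$ consist of $h$ and the first $n$ and last $n$ of the $u_\xi$. By Lemmas~\ref{lem:words}(1) and~\ref{lem:ordered}(1), there are corresponding subtuples $v_\xi\subseteq u_\xi$ such that the sets
\[
V_\beta=h^+\cup\bigcup_{n\le\xi<\beta}v_\xi\qquad(\lambda\le\beta<\lambda^+)
\]
are pairwise non-isomorphic over $rh^+$. So they have $\lambda^+$ isomorphism types over $c$.

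Up to shifting the indices $\xi$, there are only finitely many subsets of $V_\beta$ of size at most $n$. Suppose such a set is irreducible and is not contained in one $v_\xi$. Then all its shifts lie in one component of $V_\beta$. Indeed, either they share an element of $h^+$, or they use at least two indices and we can pass between them by moving one index at a time.

By Lemma~\ref{lem:symrows}(1), all but finitely many components of $V_\beta$ therefore lie inside a single $v_\xi$. So each $V_\beta$ has finitely many types of components over $c$, and is determined by these types and their multiplicities. It follows that $\lambda^+$ types of components occur altogether. This contradicts Lemma~\ref{lem:symrows}(2).
\end{proof}

\section{Decompositions and patterns}

We next decompose the core. Through Lemma~\ref{lem:pattern}, assume that $M$ does not have the order property of length $\theta$, where $\theta$ is infinite, and that $\mu\ge\theta^++|L|$.

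\begin{lemma}\label{lem:product}
Let $N\subseteq M$ be $\mu$-rich.
\begin{enumerate}
\item For each finite $a$ there is a small $D\subseteq N$ such that $b\equiv_Db'$ implies $ab\equiv ab'$ for all finite $b,b'$ in $N$. We say $a$ is \emph{based on} $D$.
\item Let $b_1,\dots,b_k$ be based on $D$, and let $a_j$ be a copy of $b_j$ over $Da_1\dots a_{j-1}$. Then the type of $a_1\dots a_k$ over $D$ depends only on the types of the $b_j$ over $N$. It does not depend on the order in which the copies are taken.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, choose for $i<\theta^+$ tuples $b_i,b_i'$ in $N$ with the same type over all earlier choices and with $ab_i\not\equiv ab_i'$. Then choose a copy $a_i$ of $a$ over all choices so far. For $i<j$ we have $a_ib_j\equiv a_ib_j'$ and $a_jb_i\not\equiv a_jb_i'$. After fixing the lengths, the tuples $a_ib_ib_i'$ have the order property.

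(2) The first claim follows by induction, since $a_1\dots a_k\equiv_Da_1\dots a_{k-1}b_k$ and $b_k$ is based on $D$. For the second it is enough to exchange two adjacent copies. Absorbing the earlier copies into $D$, we must show that $a'b\equiv_Dab'$ whenever $a,b$ are based on $D$ and $a',b'$ are copies over $D$.

Choose copies $a_0,b_0,a_1,b_1,\dots$ of $a$ and $b$ alternately for $\theta$ steps, each over $D$ and the earlier ones. For $i<j$ we have $a_ib_j\equiv_Da'b$ and $a_jb_i\equiv_Dab'$. If these differ over a finite $r\subseteq D$, then the tuples $a_ib_ir$ have the order property.
\end{proof}

As $D$ grows, the types in (2) cohere to a type over $N$. This defines a commutative and associative product on types over $N$, which depends only on $N$ and the types being multiplied. So Definition~\ref{def:irr} gives the components of $M\setminus N$.

\begin{definition}
Let $\mu_k=\beth_k(\mu)$. A \emph{$\mu$-decomposition} of $M$ is a tree of pairs $(M_s,N_s)$ with the following properties.
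\begin{itemize}
\item At the root, $M_s=M$.
\item If $s$ has depth $k$, then $N_s$ is $\mu_k$-rich in $M_s$ and $|N_s|\le\mu_{k+1}$.
\item The children $t$ of $s$ correspond to the components $C$ of $M_s\setminus N_s$, with $M_t=N_s\cup C$ and $N_t\supsetneq N_s$.
\end{itemize}
We write $s^-$ for the parent of $s$, and put $N_{s^-}=\emptyset$ at the root. The rank of a node is the supremum of the successors of the ranks of its children, or $\infty$ if the tree above it is ill-founded. The rank of a tree is the rank of its root.
\end{definition}

A $\mu$-decomposition always exists, and its root can be chosen to contain any given small set. If it is well-founded, then $M=\bigcup_sN_s$. Note that $N_{s^-}$ is small from the point of view of $N_s$.

\begin{lemma}\label{lem:path}
Let $s\le t$, where $s$ is not the root. Any two elements of $N_t\setminus N_{s^-}$ lie in a subset of $N_t\setminus N_{s^-}$ that is irreducible over $N_{s^-}$.
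\end{lemma}

\begin{proof}
They lie in an irreducible $Z\subseteq M_s\setminus N_{s^-}$. We modify $Z$ at each node $p$ on the path from $s$ to $t$, keeping $Z\subseteq M_p$. Write $Z\setminus N_p=y\sqcup z$, where $z$ is the part in the next component along the path, and $z=\emptyset$ if $p=t$.

The type of $yz$ over $N_p$ is the product of the types of $y$ and $z$. So there is a copy $y'\subseteq N_p$ with $y'z\equiv yz$ over $N_{s^-}\cup(Z\cap N_p)$. Replacing $y$ by $y'$ keeps the two given elements. It also keeps the type of $Z$ over $N_{s^-}$, and hence its irreducibility.
\end{proof}

Our lower bounds come from highly symmetric substructures. Let $S$ be a well-founded tree, and let $S[\lambda]$ be the tree obtained by repeating every child $\lambda$ times. Its nodes are the pairs $(s,\eta)$ with $\eta\in\lambda^{\mathrm{depth}(s)}$, and $s$ is the \emph{kind} of the node. Let $(H_s:s\in S)$ be sets, nonempty except perhaps at the root. Attach to each node of kind $s$ its own copy of $H_s$, called its \emph{part}.

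The \emph{cone} of a node is the union of the parts at and above it. Consider a kind-preserving automorphism of $S[\lambda]$ that exchanges two sibling cones and fixes all other nodes. It takes a tuple in one of these cones to a \emph{twin} in the other.

\begin{definition}
A \emph{pattern} of infinite width $\lambda$ is an $L$-structure on the union of the parts satisfying the following.
\begin{enumerate}
\item[(P1)] Every kind-preserving automorphism of $S[\lambda]$ induces an automorphism.
\item[(P2)] Let $x\le y$ be nodes, with $x$ not the root, and let $U$ be the union of the parts from $x$ to $y$. Any two elements of $U$ lie in a finite $Z\subseteq U$ with this property: if $Z=u\sqcup v$ with $u,v$ nonempty, and $v'$ is a twin of $v$ in a sibling of the cone of $x$, then $uv\not\equiv uv'$ over the parts below $x$.
\end{enumerate}
Its \emph{rank} is the rank of $S$, and its \emph{size} is $\aleph_0+\sum_s|H_s|$. It is a \emph{broom of height $k$ with $\nu$ leaves} if $S$ is a path of $k$ nodes followed by $\nu$ leaves, and sibling leaves of different kinds are non-isomorphic over the parts below them.
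\end{definition}

A pattern of one infinite width determines a pattern of every other, with the same types of finite tuples. We regard these as the same pattern.

\begin{lemma}\label{lem:pattern}
If a $\mu$-decomposition of $M$ has rank at least $\gamma$, where $\gamma\le\mu$, then $M$ contains a pattern of rank $\gamma$, size $|\gamma|+\aleph_0$ and width $\mu$.
\end{lemma}

\begin{proof}
Choose a subtree $S$ of rank $\gamma$ with $|S|\le|\gamma|+\aleph_0$. By closing off in $\omega$ steps, choose sets $H_s\subseteq N_s\setminus N_{s^-}$ of size at most $|\gamma|+\aleph_0$, nonempty away from the root, with two properties. First, Lemma~\ref{lem:path} holds with $\bigcup_{s\le p\le t}H_p$ in place of $N_t\setminus N_{s^-}$. Second, the irreducibility of the sets involved is witnessed by parameters from $\bigcup_{p<s}H_p$.

We define $W_s\subseteq N_s\setminus N_{s^-}$ by recursion on rank. Take a small $D\subseteq N_s$ containing $N_{s^-}\cup H_s$, on which all finite tuples from $W_t$ are based for every child $t\in S$ of $s$. Let $W_s$ consist of $H_s$ and $\mu$ copies of each such $W_t$, each copy taken over $D$ and the earlier ones.

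By Lemma~\ref{lem:product}, the type over $D$ of a tuple spread across several copies is the product of the types over $N_s$ of its originals. So types over $D$ are preserved by permuting the copies of $W_t$. They are also preserved by applying, inside one copy, an automorphism of $W_t$ over $N_s$. By induction, the set obtained at the root satisfies (P1).

Likewise by induction, each path in $W_s$ has the same type over $N_{s^-}$ as the corresponding union of the $H_p$. Tuples in different copies of $W_s$ have the product type. These facts give (P2) inside $W_{s^-}$, and copying at lower levels preserves it.
\end{proof}

We now show that a pattern remembers its subtrees. Fix a pattern of width $\lambda$, and a regular $\rho\le\lambda$ greater than its size. A subtree $T\subseteq S[\lambda]$ is \emph{ample} if every non-root node has at least $\rho$ siblings whose subtrees are isomorphic to its own, preserving kinds. Let $A_T$ be the union of the parts of $T$.

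For $x\in T$, define $\inv(x)$ by recursion on rank. It records, for each possible value, how many nodes strictly above $x$ have that value as their invariant. If $x$ has rank one, it also records the set of sizes of the following classes of its children: two children are equivalent if some automorphism of $A_T$ exchanges their parts and fixes everything else. By ampleness, all these numbers are $0$ or at least $\rho$.

\begin{lemma}\label{lem:rigid}
Let $T,T'$ be ample, and let $F:A_T\to A_{T'}$ be an isomorphism. If $F$ maps the cone of $x$ onto the cone of $x'$, then $\inv(x)=\inv(x')$. In particular the roots have the same invariant.
\end{lemma}

\begin{proof}
We use induction on the rank of $x$. For each node $p$, the finite tuples lying in a single child cone of $p$ fall into fewer than $\rho$ classes under passing to twins. By ampleness, there is a set $E_p$ of fewer than $\rho$ elements in which each such tuple has twins in infinitely many child cones.

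Choose subtrees $T_0\ni x$ and $T_0'\ni x'$ of size less than $\rho$ such that $F(A_{T_0})=A_{T_0'}$, and such that these two sets contain $E_p$ for each of their nodes $p$. Call the cone of a minimal node outside $T_0$ or $T_0'$ \emph{free}.

We claim that $F$ maps free cones onto free cones. Let $Y$ be free, and let $Y'$ be a free cone meeting $F(Y)$. Suppose $F(Y)\not\subseteq Y'$. Then some path starting at the root of $Y$ meets both $F^{-1}(Y')$ and its complement. So (P2) gives finite $u,v\subseteq Y$ and $r\subseteq A_{T_0}$ such that $F(u)\subseteq Y'$, $F(v)\cap Y'=\emptyset$, and $uv\not\equiv_ruv'$ for every twin $v'$ of $v$ in a sibling of $Y$.

Take twins $v^k\subseteq A_{T_0}$ of $v$, for $k<\omega$, in distinct siblings of $Y$. The tuples $F(v^k)$ miss $Y'$. After passing to a subsequence, only finitely many siblings of $Y'$ meet infinitely many $F(v^k)$. Choose a twin $w\subseteq A_{T_0'}$ of $F(u)$ in a sibling that is not one of these and that misses $F(vr)$.

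Let $u^*=F^{-1}(w)$. For large $k$, the tuples $u^*$ and $u$ have the same type over $vv^kr$. Also $u^*\subseteq A_{T_0}$ misses $Y$, and for large $k$ it misses the sibling containing $v^k$. Hence
\[
uv\equiv_ru^*v\equiv_ru^*v^k\equiv_ruv^k,
\]
a contradiction. So $F(Y)\subseteq Y'$, and the same argument for $F^{-1}$ gives equality.

Thus $F$ matches the free cones above $x$ with those above $x'$. By induction, matched cones have equal invariants. Fewer than $\rho$ nodes lie outside the free cones, so the counts in $\inv(x)$ and $\inv(x')$ agree. If $x$ has rank one, then so does $x'$. In that case $F$ matches all but fewer than $\rho$ of their children and preserves equivalence, so the class sizes agree too.
\end{proof}

Put $e(\gamma)=\gamma-1$ for $0<\gamma<\omega$, and $e(\gamma)=\gamma+1$ for $\gamma\ge\omega$.

\begin{lemma}\label{lem:count}
Let the pattern have rank $\gamma$, and let $m$ be the number of cardinals in $[\rho,\lambda]$. Up to isomorphism, the pattern has at least $\min(2^\lambda,f)$ substructures of size $\lambda$ in each of the following cases.
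\begin{enumerate}
\item $m\ge\rho$, $\gamma\ge2$, and $f=\beth_{e(\gamma)}(m)$.
\item $m\ge\rho$, the pattern is a broom of height $k$ with $\nu$ leaves, $(k,\nu)\ne(1,1)$, and $f=\beth_{k-1}(m^\nu)$.
\item $\rho<\lambda$, $\gamma=\omega+\beta+1$, and $f=\beth_{\beta+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid} it is enough to count invariants. Consider any tree of rank at most $\gamma$ and size at most $\lambda$ in which each non-root node has at least $\rho$ isomorphic siblings. It is isomorphic to an ample subtree: recursively give each isomorphism class of children one kind of sufficient rank.

Suppose we have $q$ invariants of rank $\beta$. Choose a nonempty set of at most $\lambda$ of them, and place $\lambda$ copies of a tree for each above a new root. This gives trees of rank $\beta+1$ and size $\lambda$. They have at least $\min(2^q,2^\lambda)$ invariants if $q$ is infinite, and $2^q-1$ if $q$ is finite.

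(1) We show by induction that, for every set $\Lambda$ of $m$ cardinals in $[\rho,\lambda]$, the bound $\min(2^\lambda,\beth_{e(\beta)}(m))$ is met by trees of rank $\beta$ in which the number of children of each rank-one node lies in $\Lambda$. This is clear for $\beta=1$, and successors were just handled.

For a limit $\delta$, split $\Lambda$ into sets $\Lambda_\beta$ of size $m$, for $0<\beta<\delta$. For each such $\beta$, choose a tree of rank $\beta$ using $\Lambda_\beta$, and place $\lambda$ copies of it above a new root. Its invariant is the only one of rank $\beta$ that occurs and uses $\Lambda_\beta$, so every choice is recovered. The product of the numbers of choices is at least $\min(2^\lambda,\beth_{\delta+1}(m))$.

(2) In a broom, sibling leaves are equivalent exactly when they have the same kind. So there are $m^\nu$ invariants of rank one. If $\nu\ge2$, this remains true when one kind is required to have $\lambda$ leaves. Now apply the successor step $k-1$ times.

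(3) There are two invariants of rank one, and hence infinitely many of finite rank. Call an invariant \emph{plain} if it belongs to a tree in which every isomorphism class of siblings has size $\lambda$. At a limit $\delta$, place above a new root $\lambda$ plain trees of each rank below $\delta$, and $\lambda$ copies of one tree of lower rank whose invariant is not plain. That invariant is recovered as the non-plain one of highest rank. By induction there are at least $\min(2^\lambda,\beth_\beta)$ invariants of rank $\omega+\beta$.
\end{proof}

\begin{lemma}\label{lem:shallow}
For each infinite $\lambda$ there is $\gamma<\lambda$ such that no pattern of rank $\gamma$, size $|\gamma|+\aleph_0$ and width $\lambda$ is $\lambda$-thin.
\end{lemma}

\begin{proof}
First let $\lambda>2^{\aleph_0}$, and let $\beta$ be least with $\beth_\beta\ge\lambda$. If $(|\beta|+\aleph_0)^+<\lambda$, take this cardinal as $\rho$ and apply Lemma~\ref{lem:count}(3). Otherwise $\beta$ is uncountable and $\lambda\le|\beta|^+$. With $\rho=\aleph_1$ we then have $m\ge|\beta|$, so $2^m\ge\lambda$. Thus $\gamma=3$ works by Lemma~\ref{lem:count}(1).

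Now let $\lambda\le2^{\aleph_0}$. We take $\gamma=3$ and restrict $S$ to a path, with sets $H_0,\dots,H_3$. Choose $Z_2\subseteq H_2\cup H_3$ as in (P2) at depth two, meeting both sets. Overlapping sets as in (P2) have a union of the same sort. So we can choose $Z_1\subseteq H_1\cup H_2\cup H_3$ as in (P2) at depth one, meeting $H_1$, and containing both $Z_2$ and the parameters from $H_1$ needed for $Z_2$.

Shrink $H_1,H_2,H_3$ to their traces on $Z_1$, and shrink $H_0$ to the finitely many parameters needed. Pass to a reduct of finite arity in which the properties of $Z_1$ and $Z_2$ still hold. Then Lemma~\ref{lem:symrows} applies to the cones of depth one. It also applies to the cones of depth two inside a fixed cone $Y$ of depth one.

Let $X_k$ consist of one part of depth two and $k$ leaves above it. The copies of $Z_2$ overlap, so some component of $X_k$ meets all $k$ leaves. By symmetry, every component either meets all $k$ leaves or lies in one part. So if $k_0<k_1<\cdots$ grow fast enough, each $X_{k_j}$ has a component of a size that occurs in no other $X_{k_i}$.

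Disjoint unions of the $X_{k_j}$ therefore give $2^{\aleph_0}$ countable subsets of $Y$ that are pairwise non-isomorphic over the finite base of Lemma~\ref{lem:symrows}. Add to each the trace of this base on $Y$, which we may take to be a union of full paths. By Fact~\ref{facts}(3), the resulting sets have $2^{\aleph_0}$ isomorphism types over $H_0$. Each is a union of copies of $Z_1$ through the same part of depth one, and so is connected. By Lemma~\ref{lem:symrows}(2), the pattern is not $\lambda$-thin.
\end{proof}

\section{Main results}

We first describe a single thin structure, and then count the members of a class.

\begin{theorem}\label{thm:structure}
Let $M$ be $\lambda$-thin for some infinite $\lambda$, and let $\chi=\beth_{\omega\cdot4}(|L|+\lambda)$. Then $M$ has at most $\chi$ pairwise disjoint well-ordered blocks whose core has a decomposition of rank less than $\lambda$ into sets of size at most $\chi$.
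\end{theorem}

\begin{proof}
Take the blocks and the cardinal $\theta$ from Proposition~\ref{prop:core}, and take a $\theta^+$-decomposition of the core. Its rank is less than $\lambda$ by Lemmas~\ref{lem:pattern} and~\ref{lem:shallow}.
\end{proof}

\begin{theorem}\label{thm:spectra}
Let $K$ be a hereditary class of relational structures, and suppose $I(K,\lambda_0)<2^{\lambda_0}$ for some infinite $\lambda_0$. Then there are an ordinal $d$ and cardinals $\sigma\ge2$ and $\chi$ such that the following hold, where $\lambda=\aleph_\alpha$ and $f(\alpha)=\beth_d(|\alpha|^{<\sigma})$.
\begin{enumerate}
\item If $K$ is stable, then either $I(K,\lambda)$ is eventually constant, or for all large $\lambda$,
\[I(K,\lambda)=\min(2^\lambda,f(\alpha)).\]
\item If $K$ is unstable, then for all large $\lambda$,
\[\min(2^\lambda,\lambda^++f(\alpha))\le I(K,\lambda)\le\min(2^\lambda,(\lambda^+)^\chi+f(\alpha)).\]
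The two bounds are equal whenever $\lambda^\chi\le\lambda^+$, and so for all large $\lambda$ under SCH.
\end{enumerate}
\end{theorem}

\begin{proof}
Every member of $K$ is $\lambda_0$-thin. By Proposition~\ref{prop:core}, there is $\theta_0$ such that each member has at most $\theta_0$ well-ordered blocks whose core does not have the order property of length $\theta_0$. If $K$ is stable, we use no blocks.

Call a pattern \emph{unbounded} if it belongs to $K$ in every width. There is only a set of patterns of each size. So we can choose $\mu\ge\theta_0^++|L|+\lambda_0$ such that every pattern of size at most $\lambda_0$ that lies in $K$ with width $\mu$ is unbounded. Put $\chi=\beth_\omega(\mu)$.

Fix a $\mu$-decomposition of each core, with the surviving terms of the blocks in the root. Let $\Gamma$ be the set of ranks of these decompositions. By Lemmas~\ref{lem:pattern} and~\ref{lem:shallow}, $\Gamma\subseteq\lambda_0$, and each $\gamma\in\Gamma$ is the rank of an unbounded pattern.

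Let $m=|\alpha|$, which we assume is larger than any of the fixed cardinals below. For a fixed $\rho$, there are then $m$ cardinals in $[\rho,\lambda]$. Let $a_\beta$ be the number of isomorphism types of structures $M_s$ of size at most $\lambda$, with $N_s$ enumerated, where $s$ has rank at most $\beta$. Such a type is determined by $N_s$ and the multiplicities of the types of its components. So $a_0\le2^\chi$, and $a_\beta\le m^b$ with $b=2^\chi+\sum_{\beta'<\beta}a_{\beta'}$. Hence
\begin{equation}\label{eq:upper}
a_\beta\le\beth_\beta(m)\quad(\beta<\omega),\qquad\qquad a_\beta\le\beth_{\beta+1}(m)\quad(\beta\ge\omega).
\end{equation}

In each case below we choose $d$ and $\sigma$ so that there are at most $f(\alpha)$ cores of size at most $\lambda$, with the root enumerated. Except in one degenerate case, we also show that $I(K,\lambda)\ge\min(2^\lambda,f(\alpha))$.

\smallskip\noindent\emph{Case 1: $\Gamma$ has no finite upper bound.}
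Let $d=\sup\{e(\gamma):0<\gamma\in\Gamma\}$ and $\sigma=2$. The upper bound follows from \eqref{eq:upper}, and the lower bound from Lemma~\ref{lem:count}(1).

\smallskip\noindent\emph{Case 2: $\Gamma$ has a finite maximum $k\ge1$.}
Let $d=k-1$. Let $\sigma$ be the least cardinal exceeding the number of leaves of every unbounded broom of height $k$ and size at most $2^\chi$. A path in an unbounded pattern of rank $k$ gives such a broom, so $\sigma\ge2$. By Fact~\ref{facts}(4), $m^{<\sigma}=m^\nu$ for some $\nu<\sigma$. So Lemma~\ref{lem:count}(2) gives the lower bound, unless $k=1$ and $\sigma=2$.

For the upper bound, choose a regular $\theta>\beth_2(\chi)$ such that every pattern of size at most $2^\chi$ that lies in $K$ with width $\theta$ is unbounded. Call a node $s$ of depth $k-1$ \emph{wide} if at least $\sigma$ isomorphism types of components over $N_s$ each occur at least $\theta$ times. Call a node of smaller depth wide if it has at least $\theta$ wide children.

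We claim that no root is wide. By downward induction on depth, each wide node $s$ carries a broom of width $\theta$ with $\sigma$ leaves. Its root part is $N_s$, and its other parts have the form $N_t\setminus N_{t^-}$. At depth $k-1$ this is immediate, and $\sigma\le2^\chi$. At a smaller depth, the brooms carried by the wide children have at most $\beth_2(\chi)$ isomorphism types over $N_s$, so $\theta$ of them are isomorphic. They lie in distinct components, which gives (P1), and Lemma~\ref{lem:path} gives (P2). A wide root would thus give an unbounded broom of height $k$ with $\sigma$ leaves, contrary to the choice of $\sigma$.

Let $n_j$ count the types of the nodes of depth $k-j$ that are not wide. At depth $k-1$, fewer than $\sigma$ of the multiplicities are at least $\theta$. So $n_1\le2^\theta\cdot m^{<\sigma}=m^{<\sigma}$. A non-wide node of smaller depth has fewer than $\theta$ wide children. Using \eqref{eq:upper} and induction,
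\[
n_{j+1}\le m^{2^\chi+n_j}\cdot(m+a_j)^\theta\le\beth_j(m^{<\sigma}).
\]
Thus $n_k\le f(\alpha)$.

\smallskip\noindent\emph{The degenerate case.}
If $\Gamma\subseteq\{0\}$, all cores have size at most $\chi$, and we put $d=0$ and $\sigma=2$. If $K$ is also stable, then $I(K,\lambda)$ is eventually $0$.

Suppose instead that $k=1$, $\sigma=2$ and $K$ is stable. Each large member consists of fewer than $\theta$ elements together with many components of a single type. These components are singletons, since otherwise shrinking half of them to singletons would give an unbounded broom with two leaves. So they form a set $X$, all of whose permutations are automorphisms.

For $\theta<\lambda<\lambda'$, shrink a member of size $\lambda'$ by shrinking $X$ to size $\lambda$. An isomorphism between two shrunken members matches infinitely many elements of the two sets $X$. It therefore extends by any bijection between the deleted elements. Hence $I(K,\lambda')\le I(K,\lambda)$, and $I(K,\lambda)$ is eventually constant. This completes the proof of (1).

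\smallskip
Finally, let $K$ be unstable. A member of size $\lambda$ is determined by its labelled core and at most $\theta_0$ ordinals below $\lambda^+$. This gives the upper bound in (2).

For the lower bound, instability and Fact~\ref{facts}(2) give $M\in K$ and $n$ such that $M^{(n)}$ contains a sequence of disjoint tuples, of order type $\lambda^++n$, that is indiscernible but not symmetric over a finite set. Since $M$ is $\lambda_0$-thin, Lemmas~\ref{lem:ordered}(1) and~\ref{lem:words}(1) apply, and give $I(K,\lambda)\ge\lambda^+$. In the degenerate case $f(\alpha)\le\lambda$, so nothing more is needed. In the other cases we already have $I(K,\lambda)\ge\min(2^\lambda,f(\alpha))$. The last assertion follows from $(\lambda^+)^\chi=\lambda^+\cdot\lambda^\chi$.
\end{proof}

\begin{corollary}\label{cor:univ}
Let $K$ be a hereditary class of relational structures that is closed under unions of chains. For $\lambda=\aleph_\alpha$, the function $I(K,\lambda)$ is eventually constant, eventually $2^\lambda$, or eventually $\min(2^\lambda,\beth_d(|\alpha|^{<\sigma}))$ for some $d$ and $\sigma$. In particular it is eventually non-decreasing.
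\end{corollary}

\begin{proof}
It is enough to show that if $K$ is unstable, then $I(K,\lambda)\ge2^\lambda$ for all infinite $\lambda$. Apply Morley's method of repeated Erd\H{o}s--Rado extraction to arbitrarily long instances of the order property. For any linear order, this gives a structure formed by a non-symmetric indiscernible sequence of that order type, all of whose finite substructures lie in $K$. It lies in $K$ by closure under unions. For the order $\omega^*\cdot\lambda^+$ it is not $\lambda$-thin, as in Step~2 of Proposition~\ref{prop:core}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item All the listed functions occur. Let $K_{\gamma,\nu}$ be the class of forests whose vertices carry labels below $\gamma$, where a parent has a larger label than its child, and where the vertices with label $0$ carry one of $\nu$ colours. Count these by induction on labels, truncating at $2^\lambda$. For finite $k$, the class $\bigcup_{\nu<\sigma}K_{k,\nu}$ has eventual spectrum $\beth_{k-1}(|\alpha|^{<\sigma})$, provided $k\ge2$ or $\sigma\ge3$. For infinite $\gamma$, the class $K_{\gamma,1}$ gives $\beth_{\gamma+1}(|\alpha|)$. For limit $\delta$, the class $\bigcup_{\gamma<\delta}K_{\gamma,1}$ gives $\beth_\delta(|\alpha|)$. Adding the well-orders in a new symbol adds $\lambda^+$. Monochromatic sets give any constant.

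\item The power in Theorem~\ref{thm:spectra}(2) is needed. The structures partitioned into $\chi$ named sets, each of them well-ordered, have eventual spectrum $(\lambda^+)^\chi$.

\item A decomposition of rank at most one is a $(\chi,\mathrm{QF})$-decomposition in the sense of \cite{BL}. So the stable classes with $d=0$ play the role that mutually algebraic theories play there.
\end{enumerate}
\end{remark}

One point remains open. When SCH fails, the exact count in the unstable case depends on how many of the well-ordered blocks can be joined end to end. Is it provable in ZFC that the first summand is eventually $(\lambda^+)^{<\tau}$, for a cardinal $\tau$ depending only on $K$?

\end{document}
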